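# On hamiltonian circuits in abelian Cayley digraphs with a generator of order two

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Locke and Witte showed that $\mathrm{Cay}(\mathbb Z_{12k};6k,6k+2,6k+3)$ is not hamiltonian. They asked whether any other connected circulant digraph of outdegree three with a generator of order two fails to be hamiltonian. We prove that none does, with no restriction on the number of vertices. The classification holds for all finite abelian groups, which answers a question of Curran. We also show that a connected circulant digraph with a generator of order two is hamiltonian whenever its outdegree is at least four.

## 1. INTRODUCTION

A connected Cayley digraph on a finite abelian group always has a hamiltonian path [2, Thm. 3.1], but it need not have a hamiltonian circuit. When there are two generators, a theorem of Rankin [6, Thm. 4] decides whether a circuit exists. This paper concerns three or more generators, one of which has order two.

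**Definition 1.1.** Let $A$ be a set of nonzero elements of a finite abelian group $G$. The digraph $\mathrm{Cay}(G;A)$ has vertex set $G$, and an arc labeled $a$ from $x$ to $x+a$, for all $x\in G$ and $a\in A$. It is connected exactly when $A$ generates $G$, and it is *circulant* if $G$ is cyclic.

Locke and Witte found two infinite families of connected, non-hamiltonian circulant digraphs of outdegree three. In one family, two generators differ by the element of order two, and they determined exactly which digraphs of that form are hamiltonian. In the other, a generator has order two, and they gave only examples. We use the following parts of their work.

**Theorem 1.2 (Locke–Witte [3, Thms. 3.1 and 4.6]).**

1. For $k\ge1$, the digraph $\mathrm{Cay}(\mathbb Z_{12k};6k,6k+2,6k+3)$ is not hamiltonian.
2. If $\gcd(a,b,k)=1$, and $a$ and $k$ are even, then $\mathrm{Cay}(\mathbb Z_{2k};a,b,b+k)$ is hamiltonian.

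The first open question of [3] is whether (1) accounts for every connected, non-hamiltonian digraph $\mathrm{Cay}(\mathbb Z_{2n};n,a,b)$. A computer search reported there found no other example with at most 95 vertices. Later, Curran asked whether either family has an analogue on a noncyclic abelian group. Morris [4, §5] showed that there is none when two generators differ by an element of order two, but did not settle the case of a generator of order two. Our main theorem answers both questions.

**Theorem 4.1′.** Suppose $G$ is a finite abelian group, $\mathrm{Cay}(G;A)$ is connected and has outdegree three, and $A$ contains an element of order two. Then $\mathrm{Cay}(G;A)$ has no hamiltonian circuit if and only if some isomorphism from $G$ to $\mathbb Z_{12k}$ carries $A$ to $\{6k,6k+2,6k+3\}$.

**Corollary 1.3.** A connected digraph $\mathrm{Cay}(\mathbb Z_{2n};n,a,b)$ of outdegree three is non-hamiltonian if and only if

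- $6$ divides $n$; and
- $\gcd(a-b,2n)=1$; and
- one of $2a-3b$ and $3a-2b$ is congruent to $n$ modulo $2n$.

Another special case is that the Cartesian product of a directed $2$-circuit with any connected abelian Cayley digraph of outdegree two is hamiltonian. For cyclic groups, we also treat every larger outdegree.

**Theorem 5.1′.** If $\mathrm{Cay}(\mathbb Z_{2n};A)$ is connected and has outdegree at least four, and $n\in A$, then it has a hamiltonian circuit.

One case of the proof of Theorem 5.1′ uses the following classification.

**Theorem 1.4 (Morris–Morris–Webb [5, Thm. 1.3]).** Assume $d\not\equiv0,2,3\pmod{6k}$. Then $\mathrm{Cay}(\mathbb Z_{6k};2,3,d)$ is hamiltonian, unless $d$ is even and congruent to $3k+2$ or $3k+3$.

None of our proofs relies on a computer search. The results fall short of classifying all non-hamiltonian abelian Cayley digraphs. In outdegree three, they cover precisely the digraphs that contain a circuit of length two (see Corollary 4.2). In larger outdegree, they do not cover noncyclic groups.

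The method is to cover the quotient by the generator of order two with overlapping circuits. The description of circuits by primitive lattice points of a triangle, listed in order of slope, comes from Curran and Witte [1]. Arguments with the parity of the number of circuits go back to [6] and [3].

Section 2 explains how to lift from the quotient, and Section 3 constructs the overlapping circuits. Theorems 4.1 and 5.1 are proved in Sections 4 and 5.

## 2. A LIFTING LEMMA

**Notation 2.1.** Throughout, $A$ generates the finite abelian group $G$, and $z\in A$ has order two. We put $Q=G/\langle z\rangle$ and $m=|Q|$. Generators that become equal in $Q$ give parallel arcs there.

A walk is specified by its sequence of labels, and exponents denote repetition. The *displacement* of a walk is the sum of its labels.

**Lemma 2.2.** Let $X$ be a subset of $G$ that meets every coset of $\langle z\rangle$. Let $\sigma$ be a permutation of $X$, such that $\sigma(x)+z-x\in A\setminus\{z\}$ for all $x\in X$. Let $\tau$ be the permutation of $X$ that interchanges $x$ and $x+z$ whenever both are in $X$, and fixes the other points. If $\tau\sigma$ is a single cycle, then $\mathrm{Cay}(G;A)$ is hamiltonian.

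*Proof.* From $x\in X$, follow the arc to $\sigma(x)+z$. If this vertex is not in $X$, continue by $z$ to $\sigma(x)$. In either case we arrive at $\tau\sigma(x)$. Each vertex outside $X$ is $\sigma(x)+z$ for exactly one $x\in X$, so these paths together form a hamiltonian circuit. ∎

**Lemma 2.3.** If $m$ is even and $\mathrm{Cay}(Q;A\setminus\{z\})$ is hamiltonian, then $\mathrm{Cay}(G;A)$ is hamiltonian.

*Proof.* Let $(a_1,\dots,a_m)$ be a hamiltonian circuit in $Q$. If its displacement in $G$ is $z$, traverse it twice. If its displacement is $0$, use $(z,a_1,z,a_2,\dots,z,a_m)$. ∎

**Lemma 2.4.** Let $b\in A\setminus\{z\}$, let $\ell$ be the order of $b$ in $Q$, and let $K=\langle z,b\rangle$.

1. If $\ell(b+z)=z$, then $\mathrm{Cay}(K;z,b)$ has a hamiltonian path of displacement $z+(e-1)b$, for each even $e$ with $0\le e\le\ell$.
2. If $\ell(b+z)=0$, then it has one of displacement $z+i(b+z)$, for $i=-1$ and for each even $i$ with $0\le i<\ell$.

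In both cases, every element of $2K=\langle 2b\rangle$ is the sum of two of these displacements. In case (2), so is every element of $\langle b+z\rangle$.

*Proof.* For $1\le e\le\ell$, consider the walk
$$\bigl(b^e,(z,b)^{\ell-e},b^{e-1}\bigr),$$
starting at $0$. It visits $0,b,\dots,(e-1)b$, then both vertices in each of the other $\ell-e$ cosets of $\langle z\rangle$, and then arrives at $\ell(b+z)+ez$. If this vertex is $z$, then the walk is a hamiltonian path of displacement $z+(e-1)b$. This happens for even $e$ in case (1), and for odd $e$ in case (2). The remaining displacement, $\ell(b+z)-b$, is supplied by $\bigl((z,b)^{\ell-1},z\bigr)$.

In case (1), the sums include at least $\ell$ consecutive multiples of $2b$, and $2\ell b=0$. In case (2), they include $i(b+z)$ for $-1\le i\le\ell-2$. ∎

We call the paths of Lemma 2.4 *ladder paths*. They will be combined by the following standard construction.

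*Remark 2.5.* Let $K$ be a subgroup of index $k$ that is generated by a subset $B$ of $A$. Take a hamiltonian path in $G/K$, and traverse each coset, in turn, by a translate of a hamiltonian path in $\mathrm{Cay}(K;B)$. The $k$ paths in $K$ may be chosen independently, and the result is a hamiltonian path in $G$.

In particular, suppose $d\in A$ generates $G/K$. Then $\mathrm{Cay}(G;A)$ is hamiltonian if $-kd$ is the sum of the displacements of $k$ hamiltonian paths in $\mathrm{Cay}(K;B)$.

## 3. OVERLAPPING CIRCUITS

**Definition 3.1.** Assume $A=\{z,b,c\}$, and let
$$\Lambda=\{\,(p,q)\in\mathbb Z^2\mid pb+qc\in\langle z\rangle\,\}.$$
This lattice has index $m$ in $\mathbb Z^2$. A vector of $\Lambda$ is *primitive* if it belongs to a basis of $\Lambda$. For $v=(p,q)\in\Lambda$, put
$$|v|=p+q\qquad\text{and}\qquad \chi(v)=p(b+z)+q(c+z).$$
We call $|v|$ the *length* of $v$. Note that $\chi$ is a homomorphism from $\Lambda$ to $\langle z\rangle$.

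For the rest of this section, fix a primitive vector $v=(p,q)$ with $p,q\ge1$, and assume $L=|v|\le m$. Let $Z=\mathbb Z^2/\mathbb Zv$. We regard $Z$ as a digraph, with $b$-arcs in the direction $(1,0)$ and $c$-arcs in the direction $(0,1)$. It maps to $Q$ by $(i,j)\mapsto ib+jc$. The *level* of $(i,j)$ is the residue of $i+j$ in $\{0,\dots,L-1\}$.

**Lemma 3.2.** The points of $Z$ can be numbered by the integers, in such a way that

- the points $0,1,\dots,m-1$ map bijectively to $Q$; and
- any $L$ consecutive points include one point of each level, and are the vertices of a circuit with $p$ arcs labeled $b$ and $q$ arcs labeled $c$.

*Proof.* Define $f\colon Z\to\mathbb Z$ by $f(i,j)=pj-qi$. Since $v$ is primitive, $f$ maps $\Lambda/\mathbb Zv$ isomorphically onto $m\mathbb Z$. Hence the points with $0\le f<m$ map bijectively to $Q$. Order $Z$ by the value of $f$, breaking ties by level, and give the number $0$ to the first point with $f\ge0$.

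The points of any one level form a single orbit under addition of $(-1,1)$, which increases $f$ by $L$. Therefore, the points $y$ with $x\le y<x+(-1,1)$ include exactly one point of each level. So these are the $L$ consecutive points that begin at $x$, and their values of $f$ differ by at most $L$.

From one of these points to the one on the next level, $f$ changes by an amount congruent to $p$ modulo $L$. Since $0<p<L$, the change is $p$ or $-q$, so the two points are joined by an arc. These $L$ arcs form a closed walk in $Z$, so their sum in $\mathbb Z^2$ is $v$. ∎

We identify $Q$ with the points $0,\dots,m-1$. A circuit on $L$ consecutive points is called a *window*.

**Lemma 3.3.** If $m$ is even, $\chi(v)=z$, and $L>m/2$, then $\mathrm{Cay}(G;z,b,c)$ is hamiltonian.

*Proof.* The windows on $\{0,\dots,L-1\}$ and $\{m-L,\dots,m-1\}$ cover $Q$, and have $2L-m>0$ vertices in common. Start at a common vertex, and traverse the first window and then the second. Lift this walk to $G$, using the steps $b+z$ and $c+z$ in place of $b$ and $c$. Since $\chi(v)=z$, the first lap leads from some $x$ to $x+z$, and the second returns to $x$.

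A vertex that is common to the two windows is reached in both laps after the same number of $b$-steps and the same number of $c$-steps. Its two lifts therefore differ by $z$. Hence the lifted walk has $2L$ distinct vertices. Let $X$ be their set, let $\sigma$ be the $2L$-cycle defined by the walk, and let $\tau$ be as in Lemma 2.2.

The permutation $\tau\sigma$ raises the level by one, and $X$ has two points on each level. So $\tau\sigma$ has at most two cycles. On the other hand, $\sigma$ is odd, and $\tau$ is even, being a product of $2L-m$ transpositions. An odd permutation of $2L$ points has an odd number of cycles. Thus $\tau\sigma$ is a single cycle, and Lemma 2.2 applies. ∎

**Lemma 3.4.** If $m$ is odd and $\chi(v)=0$, then $\mathrm{Cay}(G;z,b,c)$ is hamiltonian.

*Proof.* We first find $M\ge1$ and odd integers $j_1,\dots,j_{M-1}$, each between $1$ and $L-1$, such that
$$m=ML-(j_1+\dots+j_{M-1}).$$
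Every $j_i$ will equal $1$, except possibly $j_1$ and, if $M\ge4$, also $j_{M-1}$. Write $\Delta=M(L-1)+1-m$.

- If $L$ is odd, take the least $M\ge1$ with $\Delta\ge0$. If $M=1$, then $m=L$. Otherwise, $\Delta$ is even and at most $L-3$, and we let $j_1=1+\Delta$.
- If $L$ is even, take the least even $M\ge2$ with $\Delta\ge0$. Then $\Delta$ is even. If $M=2$, then $\Delta\le L-2$, because $m>L$, and we let $j_1=1+\Delta$. If $M\ge4$, then $\Delta\le2(L-2)$, and we divide $\Delta$ between $j_1-1$ and $j_{M-1}-1$, in even parts that are at most $L-2$.

Cover $Q$ by windows $W_1,\dots,W_M$, from left to right, so that $W_i$ and $W_{i+1}$ share $j_i$ vertices. Because $j_i+j_{i+1}\le L$, nonconsecutive windows are disjoint.

Since $\chi(v)=0$, the formula $\theta(i,j)=i(b+z)+j(c+z)$ defines a map from $Z$ to $G$. The sets $X_i=\theta(W_i)+iz$ are pairwise disjoint. Let $X$ be their union, let $\sigma$ move each $X_i$ along its window, and let $\tau$ be as in Lemma 2.2.

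The permutation $\tau\sigma$ raises the level by one, and passes between $X_i$ and $X_{i+1}$ at each common vertex of $W_i$ and $W_{i+1}$. Label the points of $X$ on level $0$ by $1,\dots,M$. Then $(\tau\sigma)^L$ acts on them as a product in which the transposition $t_i=(i,i+1)$ occurs $j_i$ times. We must show that this product is an $M$-cycle. This is clear if $M\le2$.

Assume $M\ge3$. The only factor that does not commute with $t_1$ is $t_2$, which occurs once. After a cyclic rotation of the factors, which amounts to a conjugation, we may collect all occurrences of $t_1$ into $t_1^{j_1}=t_1$. If $M\ge4$, we do the same with $t_{M-1}$. Now each $t_i$ occurs exactly once. As these transpositions are the edges of a tree, their product, in any order, is an $M$-cycle. ∎

## 4. OUTDEGREE THREE

**Theorem 4.1.** Assume $A=\{z,b,c\}$ has three elements. Then $\mathrm{Cay}(G;A)$ is non-hamiltonian if and only if $G$ is cyclic of order $12k$, for some $k$, and has a generator $g$, such that
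$$\{b,c\}=\{2g+z,\ 3g+z\}.$$

*Proof.* ($\Leftarrow$) This is Theorem 1.2(1).

($\Rightarrow$) Assume there is no hamiltonian circuit. Let $\beta=|G:\langle z,b\rangle|$ and $\gamma=|G:\langle z,c\rangle|$. Then $(m/\beta,0)$ and $(0,m/\gamma)$ are primitive vectors of $\Lambda$.

*Case* 1. *$\chi$ is identically zero.* Then $z\notin\langle b+z,c+z\rangle$. If $\beta=1$, then $(z,b)^m$ is a hamiltonian circuit, so $\beta\ge2$. We have
$$-\beta c-(\beta-2)z=-\beta(c+z)\in\langle z,b\rangle\cap\langle b+z,c+z\rangle=\langle b+z\rangle.$$
By Lemma 2.4(2), this element is the sum of the displacements of two ladder paths in $\langle z,b\rangle$. There is also a ladder path of displacement $z$, which we use $\beta-2$ times. Remark 2.5 now yields a hamiltonian circuit, a contradiction.

*Case* 2. *$\chi$ is not identically zero, and $m$ is even.* List, in order of slope, the primitive vectors $v_0,\dots,v_h$ that have nonnegative coordinates and length at most $m$. The triangle with vertices $0,v_i,v_{i+1}$ contains no other point of $\Lambda$. Hence $v_i,v_{i+1}$ is a basis of $\Lambda$, with $\det(v_i,v_{i+1})=m$. Its sum is a primitive vector of intermediate slope, so
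$$|v_i|+|v_{i+1}|>m. \tag{$*$}$$

No $v_i$ has length $m$. For, otherwise, $\mathrm{Cay}(Q;b,c)$ is hamiltonian, either by Lemma 3.2 or because $b$ or $c$ generates $Q$, and then Lemma 2.3 applies. In particular, $\beta,\gamma\ge2$.

Call $v_i$ *long* if $|v_i|>m/2$, and *short* otherwise. The vectors $v_0=(m/\beta,0)$ and $v_h=(0,m/\gamma)$ are short. So every long $v_i$ has positive coordinates, and Lemma 3.3 shows that $\chi(v_i)=0$. Since $\chi$ cannot vanish on a basis, no two consecutive vectors are long. By $(*)$, no two consecutive vectors are short. Therefore $h=2k$ for some $k\ge1$, the short vectors are $u_i=v_{2i}$, and
$$\chi(u_i)=z\qquad\text{for }0\le i\le k.$$

Because $\det(u_i+u_{i+1},v_{2i+1})=0$, the sum $u_i+u_{i+1}$ is a positive integer multiple of $v_{2i+1}$. Its length is at most $m$, so it equals $v_{2i+1}$. Thus $\det(u_i,u_{i+1})=m$, and $(*)$ becomes
$$2|u_i|+|u_j|>m\qquad\text{whenever }|i-j|=1. \tag{$**$}$$
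It follows that $|u_i|>m/4$ for every $i$. In particular, $\beta,\gamma\in\{2,3\}$.

Similarly, for $0<i<k$, we have $u_{i-1}+u_{i+1}=eu_i$ for some positive integer $e$. Comparing lengths gives $e<4$, and applying $\chi$ shows that $e$ is even. Hence $e=2$. So $u_0,\dots,u_k$ is an arithmetic progression; let $w$ be its common difference.

If $\beta=\gamma$, then every $u_i$ has length $m/\beta$. For $\beta=2$ this gives $|v_1|=m$, and for $\beta=3$ it contradicts $(**)$. Interchanging $b$ and $c$ if necessary, we may therefore assume $\beta=2$ and $\gamma=3$. From $\det(u_0,w)=m$ and $kw=(-m/2,m/3)$, we obtain
$$m=6k,\qquad w=(-3,2),\qquad u_0=(3k,0).$$

Let $g=c-b$. The equation $\chi(w)=0$ says that $2c-3b=z$, so $b=2g+z$ and $c=3g+z$. The equation $\chi(u_0)=z$ now says that $6kg=z$. Hence $g$ generates $G$, which has order $2m=12k$, as desired.

*Case* 3. *$m$ is odd.* We derive a contradiction. Call $(p,q)\in\Lambda$ *good* if $p,q\ge1$, $p+q\le m$, $\chi(p,q)=0$, and at least one coordinate is odd. A good vector is an odd multiple of a primitive vector, to which Lemma 3.4 applies. So it suffices to find a good vector or a hamiltonian circuit.

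*Subcase* 3.1. *We have $\beta,\gamma\ge3$.* Let $x=(m/\beta,0)$ and $y=(0,m/\gamma)$. Each of $x+y$, $2x+y$, and $x+2y$ has length at most $m$ and has an odd coordinate. Their sum lies in $2\Lambda$, so $\chi$ vanishes on at least one of them. That one is good.

By symmetry, we may now assume $\beta=1$. As $b$ does not generate $G$, we may write
$$G=\mathbb Z_2\times\mathbb Z_m,\qquad z=(1,0),\qquad b=(0,1),\qquad c=(\varepsilon,r),$$
with $0<r<m$.

*Subcase* 3.2. *We have $\varepsilon=1$.* Let $p=m-r$. If $p$ is even, then $(p,1)$ is good. If $p$ is odd, then Lemma 2.4(1), with $e=p+1$, provides a hamiltonian path of displacement $z+pb=-c$. A $c$-arc closes it into a circuit.

*Subcase* 3.3. *We have $\varepsilon=0$.* Now $r\ge2$ and $\chi(v)=|v|z$. If $r$ is even, then $(m-r,1)$ is good. So assume $r$ is odd, which implies $m\ge5$. The integer $s=\min(r-1,m-r)$ is even, and $2\le s\le(m-1)/2$. Let $q$ be the least odd integer with $qs>m$, so $q\ge3$.

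If $q(s+1)<2m$, then there is a good vector, namely
$$(2m-qr,\ q)\ \text{ if } s=r-1,\qquad\text{and}\qquad(qs-m,\ q)\ \text{ if } s=m-r.$$
For $q=3$, the inequality holds because $3(s+1)\le3(m+1)/2<2m$. For $q\ge5$, we have $m\ge(q-2)s+1$, so
$$2m-q(s+1)\ge(q-4)(s-1)-2.$$
Thus the inequality can fail only if $s=2$, $q=5$, and $m=7$. Then $r\in\{3,5\}$, so, after interchanging $b$ and $c$ if necessary, we have $c=3b$. In this case,
$$(b,c,b,b,c,b,z,c^6,z)$$
is a hamiltonian circuit. ∎

Corollary 1.3 is a restatement of the theorem for cyclic groups, since $b=2g+z$ and $c=3g+z$ hold exactly when $g=c-b$ and $2c-3b=z$.

**Corollary 4.2.** Suppose a connected Cayley digraph of outdegree three on a finite abelian group contains a circuit of length two. Then it is hamiltonian, unless it is isomorphic to a digraph of Theorem 1.2(1).

*Proof.* By the theorem, we may assume that the generators are $b$, $-b$, and $c$, where $b$ has order $N\ge3$. If $c$ has even order $2\ell$, and $\alpha=|G:\langle c\rangle|$, then $\bigl(b^{\alpha-1},c,(-b)^{\alpha-1},c\bigr)^\ell$ is a hamiltonian circuit.

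Otherwise, $k=|G:\langle b\rangle|$ is odd, and we may assume $k\ge3$. For $0<i<N$, the coset $x+\langle b\rangle$ is covered by two disjoint paths. One travels by $b$ from $x+b$ to $x+ib$, and the other travels by $-b$ from $x$ to $x+(i+1)b$. Join such pairs of paths in the $k$ successive cosets by $c$-arcs. The sum of the $k$ values of $i$ can be any residue modulo $N$, so we can make the last two $c$-arcs return to the starting pair. The two strands change places in each coset, and $k$ is odd, so they form a single circuit. ∎

## 5. OUTDEGREE AT LEAST FOUR

**Theorem 5.1.** If $G$ is cyclic, $z\in A$, and $|A|\ge4$, then $\mathrm{Cay}(G;A)$ is hamiltonian.

*Proof.* We use induction on $|A|$. Call an element of $G$ *even* if it lies in $2G$, and *odd* otherwise. If $K$ is a subgroup of odd index, then the even elements of $K$ are precisely those of $2K$.

*Case* 1. *For some $d\in A\setminus\{z\}$, the set $A\setminus\{d\}$ generates $G$.* By induction and Theorem 4.1, we may assume $G=\mathbb Z_{12k}$ and $A=\{z,b,c,d\}$, with $b=6k+2$ and $c=6k+3$. By Lemma 2.3, we may also assume that $\mathrm{Cay}(\mathbb Z_{6k};2,3,d)$ is not hamiltonian. Since $d\not\equiv0\pmod{6k}$, Theorem 1.4 leaves three possibilities.

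*Subcase* 1.1. *We have $d=3$.* Theorem 1.2(2) shows that $\mathrm{Cay}(G;b,d,c)$ is hamiltonian.

*Subcase* 1.2. *$d$ is even, and congruent to $2$ or $3k+2$ modulo $6k$.* Since $\langle c\rangle=3G$, the set $\{z,c,d\}$ generates $G$. If its digraph were not hamiltonian, then, because $c$ is odd, Theorem 4.1 would give $2c-3d=z$. This implies $d\equiv b\pmod{4k}$, which is impossible, because $d-b$ is $6k$ or $\pm3k$ in $\mathbb Z_{12k}$.

*Subcase* 1.3. *$k$ is odd, $k\ge3$, and $d=c\pm3k$.* Let $K=\langle c\rangle$, which has index $3$ and contains $z$ and $d$. The walk $(c^{k-2},d^2)$ is a hamiltonian circuit in $K/\langle3k\rangle$. Its displacement is odd, so it generates the group $\langle3k\rangle$ of order $4$. Hence $(c^{k-2},d^2)^4$ is a hamiltonian circuit in $K$.

By deleting one arc, we obtain a hamiltonian path in $K$ whose displacement has whichever parity we please. By Lemma 2.4, two ladder paths in $K=\langle z,c\rangle$ supply any element of $2K$. So $-3b$ is the sum of three displacements, and Remark 2.5 applies.

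*Case* 2. *For every $a\in A\setminus\{z\}$, the subgroup $G_a=\langle A\setminus\{a\}\rangle$ is proper.* Let $k_a=|G:G_a|$. Any two of the subgroups $G_a$ generate the cyclic group $G$, so the numbers $k_a$ are pairwise relatively prime. In particular, at most one is even.

Call a path *standard* if it consists of ladder paths joined by arcs with labels in $A\setminus\{z\}$. For a nonempty subset $T$ of $A\setminus\{z\}$, let $K_T=\langle z,T\rangle$. Let $D_T$ be the set of displacements of standard hamiltonian paths in $\mathrm{Cay}(K_T;\{z\}\cup T)$. We claim that
$$D_T+D_T\text{ contains a coset of }2K_T.$$
For $|T|=1$, this follows from Lemma 2.4. Otherwise, partition $T$ into nonempty sets $U$ and $V$. By the assumption of this case, $K_U$ and $K_V$ are proper subgroups of $K_T$. So Remark 2.5 shows that $D_T$ contains translates of both $D_U+D_U$ and $D_V+D_V$. By induction on $|T|$, it contains a coset of $2K_U$ and a coset of $2K_V$. Their sum is a coset of $2K_T$, as claimed.

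*Subcase* 2.1. *Every element of $A\setminus\{z\}$ is odd.* Then every ladder path has odd displacement. If $z$ is odd, this is because the path has an odd number of arcs. If $z$ is even, then every odd element has order divisible by $4$, so we are in case (1) of Lemma 2.4, where the displacements $z+(e-1)b$ are odd. It follows that every standard path has odd displacement.

Choose $d$ with $k_d$ odd, and let $T=A\setminus\{z,d\}$. The claim now gives $D_T+D_T=2G_d$. For any $x\in D_T$, the element $-k_dd-(k_d-2)x$ of $G_d$ is even, so it belongs to $D_T+D_T$. Thus Remark 2.5 applies.

*Subcase* 2.2. *Some element of $A\setminus\{z\}$ is even.* Since $|A\setminus\{z\}|\ge3$, we can choose $d$ such that $k_d$ is odd and $A\setminus\{z,d\}$ contains an even element.

We may also arrange that $\mathrm{Cay}(G_d;A\setminus\{d\})$ is hamiltonian. Indeed, suppose it is not. Then induction and Theorem 4.1 give $A=\{z,b,c,d\}$, with
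$$|G_d:\langle z,b\rangle|=2\qquad\text{and}\qquad|G_d:\langle z,c\rangle|=3.$$
These two quotients map onto $G/G_c$ and $G/G_b$, respectively. So $k_c=2$ and $k_b=3$. It follows that $k_d\ge5$, and that $d\in G_c$ is even. Moreover, $|G_b:\langle z,c\rangle|$ is a multiple of $k_d$, so it is neither $2$ nor $3$. Hence $\mathrm{Cay}(G_b;z,c,d)$ is hamiltonian, by Theorem 4.1, and we may use $b$ in place of $d$.

By the assumption of Case 2, a hamiltonian circuit in $G_d$ uses every element of $A\setminus\{z,d\}$. In particular, it has an even label. It also has an odd label, because $G_d$ has odd index. By deleting one arc, we obtain a hamiltonian path in $G_d$ with a displacement of either parity. Since $k_d\ge3$, the claim now shows that every element of $G_d$ is the sum of $k_d$ displacements of hamiltonian paths. Remark 2.5 completes the proof. ∎
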